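\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\olam}{\overline{\lambda}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ty}{\mathsf{t}}

\begin{document}

\title[Hawkes processes on sparse random graphs]{Metastability of multivariate Hawkes processes on sparse inhomogeneous random graphs}
\author{Claude}
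\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ neurons modelled by a nonlinear Hawkes process on an oriented inhomogeneous random graph of bounded mean degree. For excitatory synapses and an arbitrary sigmoid firing rate, we prove that the phase diagram of the finite network is that of its local limit, up to times exponential in $N$. Started from a saturated (resp.\ silent) past, the network stays near the maximal (resp.\ minimal) stationary solution of the cavity equation on a Galton--Watson tree. This holds for every connectivity and gain outside the null set where these solutions jump, without any assumption of weak coupling, large degree or stability. The network therefore forgets its past in bounded time if the two solutions coincide, and remembers it for an exponential time otherwise. We also prove that linearly stable solutions are exponentially metastable in networks with inhibition.
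\end{abstract}

\maketitle

\section{Introduction}

\subsection{Biological and mathematical context}

A cortical neuron receives synapses from a tiny fraction of the network it belongs to. Such a network can nevertheless hold a memory: after a brief stimulus, it may fire at an elevated rate for much longer than the time constants of a single cell. This persistent activity is usually explained by the coexistence of two stationary regimes, computed in an approximation where each neuron has many inputs \cite{AmB}.

Hawkes processes \cite{H,BM} are a standard model of interacting spike trains. Their large population limit was obtained on the complete graph in \cite{DFH}, with a spatial kernel in \cite{CDLO}, and on inhomogeneous random graphs of diverging degree by Agathe-Nerine \cite{AN}. In these works the limiting neurons are independent Poisson processes whose intensities solve a convolution equation. Two problems are left open in \cite{AN}: the behavior of the finite system on unbounded time scales, and the case of bounded degrees.

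Progress on the two has been separate. For the first, stability up to polynomial times is proved in \cite{AN2}, for an exponential memory, under a subcriticality condition, and for degrees much larger than $\sqrt N$. Bumps and fronts are studied in \cite{AN3,LuP}, and exponential lifetimes are known for several mean-field systems \cite{LM,CC}. For the second, general theorems give convergence on bounded time intervals to a process on the local limit of the graph \cite{ORS,LRW,GR}. For oriented graphs this limit solves the dynamic cavity equation of the physics literature, whose solutions are used to draw phase diagrams \cite{DGZ,Metz}.

Local convergence does not say that these diagrams describe the finite network. After a time of order $\log N$, the past of a neuron is no longer a tree. Over exponential times, the noise silences every small set of neurons, including the most dangerous ones. The results we know that identify the exact threshold for exponential persistence rely on a Gibbs measure \cite{MS}, or on the additivity of contact processes \cite{CD1,MV,NNS,JLM}. For cooperative rules, where several active inputs are needed to activate a vertex, persistence has been proved for extreme values of the parameters \cite{CD2,Nam}. A sigmoid Hawkes network is cooperative and irreversible, and it has memory.

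\subsection{Our model}

Neuron $i$ has a position $x_i$ and receives a synapse from neuron $j$ with probability $cW(x_i,x_j)/N$, where $c$ is fixed. It fires with intensity
\[
\lambda_i(t)=\alpha f\Big(u_0(x_i)+\sum_{j\to i}\int_{-\infty}^{t-}h(t-s)Z_j(ds)\Big),
\]
where $Z_j$ is the spike train of $j$, $f$ is a sigmoid, $h\ge0$ and $\alpha$ is a gain. On the limiting tree this equation has a maximal and a minimal stationary solution. Our main result, Theorem~\ref{thm:main}, is that the finite network sustains each of them during a time $e^{\gamma N}$, at every point $(c,\alpha)$ where they do not jump. It answers the two questions of \cite{AN} together for bounded excitatory networks, at any coupling strength.

The proof has three parts.

First, a linearly stable solution is metastable (Theorem~\ref{thm:stable}). A small perturbation can only survive through neurons that have two perturbed inputs, and we show that the graph contains no small self-sustained set of such neurons. The conditioning on neighborhood types used there is in the spirit of \cite{BC}.

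Second, suppose that some neurons are \emph{pacemakers}, firing at the maximal rate. Then the extremal solutions are stable for almost every $c$ (Theorem~\ref{thm:generic}). Indeed, a formula of Russo's type \cite{Ru} bounds the response to a pacemaker by the derivative in $c$ of a monotone function, and this response controls every other perturbation.

Third, an arbitrarily small increase of $c$ and $\alpha$ produces exact pacemakers in any network (Proposition~\ref{prop:pace}). This uses the domination of a Poisson process by a randomly interrupted one, as in \cite{Br}. The general plan of reaching a maximal fixed point by sprinkling, at continuity points, recalls Riordan's treatment of the $k$-core \cite{Ri}.

\subsection{Organisation of the paper}

Section~\ref{S:model} defines the network and its limit. The main result is in Section~\ref{S:main}, and the results on stable solutions are in Section~\ref{S:stable}. Examples and open questions follow in Sections~\ref{S:ex} and~\ref{S:ext}. Sections~\ref{S:pf0}--\ref{S:pf2} contain the proofs, and the Appendix collects standard tools.

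\section{A system of \texorpdfstring{$N$}{N} interacting particles on a sparse graph and its limit}\label{S:model}

\subsection{Notation}

For $p,p'\in\R^N$ and $X\subset\{1,\dots,N\}$ we set
\[
\|p\|_r=\Big(\frac1N\sum_i|p_i|^r\Big)^{1/r},\qquad \langle p,p'\rangle=\frac1N\sum_ip_ip_i',\qquad \mu(X)=\frac{\#X}{N}.
\]
Inequalities between vectors are coordinatewise, and $g*p(t)=\int_0^\infty g(u)p(t-u)du$. The symbols $\mathbb P,\E$ refer to the graph and $\bP,\bE$ to the dynamics on a given graph. We write w.h.p.\ for ``with $\mathbb P$-probability tending to one as $N\to\infty$''. Walks follow the orientation of the edges, and distances ignore it.

\subsection{The model}

\begin{deff}
Let $(I,\nu)$ be a probability space, $W:I^2\to\R_+$ and $c>0$. The positions $x_1,\dots,x_N$ are i.i.d.\ with law $\nu$. Given them, each oriented edge $j\to i$ belongs to $\mathcal G^{(N)}$ with probability $\min(1,cW(x_i,x_j)/N)$, independently of the others.
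\end{deff}

Each vertex $i$ carries an independent Poisson measure $\pi_i$ on $\R\times\R_+$ with Lebesgue intensity, its \emph{noise}. An \emph{intensity} is a bounded nonnegative predictable process $\lambda_i$ indexed by $\R$. Its spike train is $Z_i(dt)=\pi_i(dt\times[0,\lambda_i(t)])$. For a family $\lambda$ of intensities, put
\begin{equation}\label{eq:Phi}
(\Phi\lambda)_i(t)=\alpha f\Big(u_0(x_i)+\sum_{j\to i}\int_{-\infty}^{t-}h(t-s)Z_j(ds)\Big).
\end{equation}

\begin{deff}
The Hawkes process with a given past on $(-\infty,0]$ is the solution of $\lambda=\Phi\lambda$ on $(0,\infty)$. We write $Z^+$ for its spike trains when the past is \emph{saturated} ($\lambda_i\equiv\alpha$), and $Z^-$ when it is \emph{silent} ($\lambda_i\equiv0$). The activity in a measurable region $J\subset I$ is
\[
A_N^\pm(t;J)=\frac1N\sum_{i:\,x_i\in J}Z_i^\pm((t,t+1]),\qquad t\in\mathbb N .
\]
\end{deff}

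\begin{hyp}\label{hyp:main}
All functions are measurable, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $f:\R\to(0,1]$ is nondecreasing and Lipschitz, $\sup f=1$, and $u_0$ is bounded.
\item $0\le h(t)\le Ce^{-\beta t}$ for some $C,\beta>0$, and $h$ is bounded away from $0$ on some interval.
\item $W$ is bounded and $D(x):=\int W(x,y)\nu(dy)>0$ for all $x$. For each $\eps>0$ there is a finite partition of $I$ such that $\sup W\le(1+\eps)\inf W$ on every product of two cells.
\end{enumerate}
\end{hyp}

Condition (iii) covers positive continuous kernels on a compact space, and block kernels in which every block receives some input.

\subsection{Large population limit process}

Looking upstream from a typical neuron, one sees the following Galton--Watson tree. The root $o$ has a position of law $\nu$. The children of a vertex at $x$ form a Poisson process of intensity $cW(x,y)\nu(dy)$, and edges point from child to parent. Formula \eqref{eq:Phi} makes sense on this tree, and $\lambda=\Phi\lambda$ on $\R$ is the \emph{cavity equation}. In contrast with \cite{AN}, the intensities remain random in the limit.

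\begin{prop}\label{prop:exist}
Assume Hypothesis~\ref{hyp:main}.
\begin{enumerate}[label=(\roman*)]
\item On $\mathcal G^{(N)}$ and on the tree, the Hawkes process with a given past bounded by $\alpha$ exists and is unique. It is nondecreasing in the past, in the set of edges, and in the rate functions $\alpha f(u_0(x_i)+\cdot)$.
\item On the tree, the limits $\olam^+=\lim\Phi^n(\alpha)$ and $\olam^-=\lim\Phi^n(0)$ exist and solve the cavity equation. Every solution lies between them.
\item The process on the tree with saturated, resp.\ silent, past satisfies $\EE|\lambda_o(t)-\olam_o^\pm(t)|\to0$ as $t\to\infty$.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{S:pf0}. The order parameters of the limit are
\[
m^\pm(c,\alpha;J)=\EE\big[\olam_o^\pm(0)\one_{x_o\in J}\big],
\]
and we omit $J$ when $J=I$. They are nondecreasing in $c$ and in $\alpha$.

\begin{deff}
The pair $(c,\alpha)$ is \emph{regular} if both functions $\theta\mapsto m^\pm(\theta c,\theta\alpha)$ are continuous at $\theta=1$.
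\end{deff}

By monotonicity, each ray from the origin contains at most countably many pairs that are not regular. Lebesgue-almost every pair is therefore regular.

\section{Large time behavior of excitatory networks}\label{S:main}

\subsection{Main result}

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp:main}. Let $c,\alpha>0$, $J\subset I$, $\theta>1$ and $\eps>0$. There exist $T,\gamma>0$ such that w.h.p.\ the following holds with $\bP$-probability at least $1-e^{-\gamma N}$: for both signs and all integers $t\in[T,e^{\gamma N}]$,
\begin{equation}\label{eq:main}
m^\pm(c/\theta,\alpha/\theta;J)-\eps\le A_N^\pm(t;J)\le m^\pm(\theta c,\theta\alpha;J)+\eps .
\end{equation}
If $(c,\alpha)$ is regular, \eqref{eq:main} can be replaced by $|A_N^\pm(t;J)-m^\pm(c,\alpha;J)|\le\eps$.
\end{thm}

Thus, at regular points, the limits $N\to\infty$ and $t\to\infty$ commute on every subexponential time scale. Along a ray, the jumps of the persistent activity of the finite network are located exactly at those of the tree. The proof is in Section~\ref{S:pfmain}.

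\subsection{Consequences on memory and on spike trains}

Every past yields spike trains between $Z^-$ and $Z^+$. The time needed to forget the past, up to a fraction $\eps$ of a spike per neuron and unit time, is therefore
\[
t_N(\eps)=\inf\big\{t\in\mathbb N:\ \bE[A_N^+(t;I)-A_N^-(t;I)]\le\eps\big\}.
\]

\begin{cor}\label{cor:dich}
Let $(c,\alpha)$ be regular. If $m^+=m^-$, then for each $\eps>0$ there is $T$ such that $t_N(\eps)\le T$ w.h.p. If $m^+>m^-$, then for each $\eps\in(0,m^+-m^-)$ there is $\gamma>0$ such that $t_N(\eps)\ge e^{\gamma N}$ w.h.p.
\end{cor}

The theorem also identifies individual spike trains. Let $Z^{\pm,s}$ be the process restarted at time $s$ from the saturated or silent past, with the same noise.

\begin{cor}\label{cor:trains}
Let $(c,\alpha)$ be regular and $\eps>0$. There exist $T,\gamma>0$ such that w.h.p., with $\bP$-probability at least $1-e^{-\gamma N}$, for all integers $t\in[T,e^{\gamma N}]$, the processes $Z^\pm$ and $Z^{\pm,t-T}$ differ by at most $\eps N$ spikes in $(t,t+1]$.
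\end{cor}

In particular, the local statistics of the spike trains at exponential times are those given by the local limit.

\section{Stable solutions of the cavity equation}\label{S:stable}

\subsection{Hypotheses}

We now allow inhibition, and work with finitely many classes of neurons.

\begin{hyp}\label{hyp:class}
The classes $a_i$ are i.i.d.\ in a finite set, with probabilities $\nu_a>0$. The edge $j\to i$ has probability $\min(1,K_{a_ia_j}/N)$, and
\[
(\Phi\lambda)_i(t)=f_{a_i}\Big(\sum_{j\to i}\int_{-\infty}^{t-}h_{a_ia_j}(t-s)Z_j(ds)\Big).
\]
The functions $f_a:\R\to[0,\Lambda]$ are $L$-Lipschitz. The real kernels $h_{aa'}$ satisfy $L|h_{aa'}(u)|\le\kappa(u):=He^{-\beta u}$. On $(-\infty,0]$, $\lambda_i$ equals a constant in $[0,\Lambda]$ that depends only on $a_i$.
\end{hyp}

In the limiting tree, a vertex of class $a$ has a Poisson number of children of class $a'$, with mean $K_{aa'}\nu_{a'}$. We write $S_k$ for generation $k$ and $\E_a$ for the expectation given $a_o=a$.

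\begin{deff}\label{def:stat}
A \emph{stationary solution} is a solution $\lambda^*$ of the cavity equation such that $\lambda^*_v(t)$ is a fixed measurable function of the subtree of $v$ and of the noises of the strict descendants of $v$ before time $t$, shifted by $t$.
\end{deff}

These are the endogenous solutions in the sense of \cite{AB}. To define their stability, fix $k\ge1$ and $w\in S_k$. Let $w$ fire with a deterministic intensity $y:\R\to[0,\Lambda]$, and let the other vertices of $S_k$ fire with intensities $\lambda^*$. Compute generations $k-1,\dots,0$ by $\Phi$, and call $\Psi$ the resulting intensity of the root at time $0$. Let $\nabla_{w,u}\Psi$ be the change in $\Psi$ when a spike at time $-u$ is added to the train of $w$. Set
\begin{equation}\label{eq:resp}
g_w(u)=\sup_y\bE|\nabla_{w,u}\Psi|,\qquad P_w=\int_0^\infty g_w(u)du,\qquad \Gamma_k=\max_a\E_a\sum_{w\in S_k}P_w .
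\end{equation}

\begin{deff}
The stationary solution $\lambda^*$ is \emph{stable} if $\Gamma_k<1$ for some $k\geq 1$.
\end{deff}

\subsection{Stable solutions are metastable}

\begin{thm}\label{thm:stable}
Assume Hypothesis~\ref{hyp:class}. Let $\lambda^*$ be a stable stationary solution, and suppose that the process on the tree satisfies $\EE|\lambda_o(t)-\lambda_o^*(t)|\to0$ as $t\to\infty$. For each $\eps>0$ there exist $T,\gamma>0$ such that w.h.p., with $\bP$-probability at least $1-e^{-\gamma N}$, for all classes $a$ and all integers $t\in[T,e^{\gamma N}]$,
\[
\Big|\frac1N\sum_{i:\,a_i=a}Z_i((t,t+1])-\EE\big[\lambda_o^*(0)\one_{a_o=a}\big]\Big|\le\eps .
\]
\end{thm}

The proof occupies Section~\ref{S:pf1}.

\subsection{The excitatory case}

Return to Hypothesis~\ref{hyp:main}. We speak of the \emph{block case} when $I$ is partitioned into finitely many cells of positive measure, with $u_0$ constant on cells and $W$ constant on products of cells.

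In the block case, let $\cN_q(c,\alpha)$ be the network in which each neuron is, independently with probability $q$, a \emph{pacemaker}: its rate function is replaced by the constant $\alpha$. The original network is $\cN_0(c,\alpha)$. All these networks satisfy Hypothesis~\ref{hyp:class} with $\Lambda=\alpha$. Proposition~\ref{prop:exist} holds for them with the same proof, and we write $m_q^\pm$ for their order parameters.

\begin{thm}\label{thm:generic}
In the block case, fix $\alpha>0$ and $q\in(0,1)$. For almost every $c$, both extremal solutions $\olam^\pm$ of $\cN_q(c,\alpha)$ are stable.
\end{thm}

\begin{prop}\label{prop:pace}
In the block case, let $0<c'<c$ and $0<\alpha'<\alpha$. There exist $q\in(0,1)$, an integer $t_1$, and a coupling of $\cN_0(c,\alpha)$ with $\cN_q(c',\alpha')$, with the same positions, such that w.h.p.:
\begin{enumerate}[label=(\roman*)]
\item from saturated pasts, the spike trains of the first network contain those of the second;
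\item the same holds from silent pasts, if the first network starts at time $0$ and the second at time $t_1$.
\end{enumerate}
\end{prop}

Both results are proved in Section~\ref{S:pf2}.

\section{Applications}\label{S:ex}

\subsection{Example: bistability on a sparse Erd\H{o}s--R\'enyi graph}

Take $W\equiv1$, $u_0$ constant and $h=h_1/c$. Let $\varphi(m)=\alpha f(u_0+m\int h_1)$ be the mean-field map. Suppose that $\varphi(m_1)<m_1<m_2<\varphi(m_2)$ for some $m_1,m_2>0$, as happens for a steep sigmoid.

If the children of the root have stationary trains of mean rate $m$, its synaptic input is a compound Poisson variable of mean $m\int h_1$ and variance at most $C/c$. Its mean rate is then within $Cc^{-1/2}$ of $\varphi(m)$. For a large but fixed $c$, induction on $n$ in $\Phi^n(0)$ and $\Phi^n(\alpha)$ gives
\[
m^-\le m_1<m_2\le m^+ .
\]
With $h$ kept fixed, this remains true in a neighborhood of $(c,\alpha)$. So the second case of Corollary~\ref{cor:dich} occurs on a set of positive measure. Large degrees serve here only to exhibit bistable parameters: the corollary applies at every regular point of the bistable region.

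\subsection{Example: multi-class populations with inhibition}

Under Hypothesis~\ref{hyp:class}, suppose that
\[
r:=\max_a\sum_{a'}K_{aa'}\nu_{a'}L\int_0^\infty|h_{aa'}|<1 .
\]
Then $\Phi$ contracts the distance $\max_a\sup_t\E_a\bE|\lambda_o(t)-\lambda_o'(t)|$ by the factor $r$. Hence $\Phi^n(0)$ converges to a stationary solution, which attracts the process on the tree and has $\Gamma_1\le r$. Theorem~\ref{thm:stable} then gives a bounded-degree counterpart of \cite{AN2}, with signed synapses, general memory and exponential times.

\section{Possible extensions}\label{S:ext}

The positivity of $f$ is used to build pacemakers, so networks with an absorbing silent state are not covered by Theorem~\ref{thm:main}. Neither are graphs with many reciprocal edges, because we use the independence of the inputs of a neuron from its own spikes. At a point which is not regular we only obtain the bounds \eqref{eq:main}. Finally, the method does not identify the exponential rate of the lifetime.

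\section{Proofs: existence and bounded time intervals}\label{S:pf0}

\subsection{Toolbox}

In both settings the intensities are bounded by a constant $\Lambda$, and the memory is controlled by a kernel $\kappa(u)=He^{-\beta u}$. We discard the points of the noise of height greater than $\Lambda$, and write $\pi_i(B)$ for the number of remaining points with time in $B$. We fix $\bar K\ge1$ larger than all the $K_{aa'}$, resp.\ than $c\sup W$. The compensation formula gives
\begin{equation}\label{eq:lip}
\bE|(\Phi\lambda)_i(t)-(\Phi\lambda')_i(t)|\le\sum_{j\to i}\big(\kappa*\bE|\lambda_j-\lambda_j'|\big)(t).
\end{equation}

Fix a time $s$, a horizon $T'$, and the spike trains up to time $s$. Define Picard iterates, all with this past, by taking $\lambda^{(0)}$ constant on $(s,\infty)$ and $\lambda^{(n+1)}=\Phi\lambda^{(n)}$ on $(s,\infty)$. Let $\cB_i^n$ be the event that there are a walk $j_n\to\dots\to j_1\to i$ and times $s<t_n<\dots<t_1\le s+T'$ such that each $t_l$ is a point of $\pi_{j_l}$.

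\begin{lem}\label{lem:picard}
Off $\cB_i^n$, all the $\lambda_i^{(m)}$ with $m\ge n$, and any solution with the given past, coincide on $(s,s+T']$. Moreover $\zeta_i:=\bP(\cB_i^n)$ is at most $(\Lambda T')^n/n!$ times the number of walks of length $n$ ending at $i$.
\end{lem}

\begin{proof}
If two iterates differ at $(i,t)$, then the preceding iterates differ at some $(j,t')$, where $j\to i$ and $t'\in(s,t)$ is a point of $\pi_j$. Repeating this $n$ times produces $\cB_i^n$. The same applies to a solution. The bound on $\zeta_i$ is the expected number of such chains.
\end{proof}

On the tree, $\E\zeta_o\le(\bar K\Lambda T')^n/n!$. Under Hypothesis~\ref{hyp:class}, Lemma~\ref{lem:lln} gives
\begin{equation}\label{eq:zeta}
\|\zeta\|_1\le2(\bar K\Lambda T')^n/n!\quad\text{w.h.p.}
\end{equation}

\begin{lem}\label{lem:finite}
Assume Hypothesis~\ref{hyp:class}, and fix $t\ge0$, a class $a$ and $\eps>0$. There is $\gamma>0$ such that w.h.p.\ the variable $\frac1N\sum_{a_i=a}Z_i((t,t+1])$ is within $\eps$ of $\int_t^{t+1}\EE[\lambda_o(u)\one_{a_o=a}]du$, with $\bP$-probability at least $1-e^{-\gamma N}$.
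\end{lem}

\begin{proof}
Take $s=0$ and $T'=t+1$. Replacing $Z_i$ by its $n$-th Picard iterate makes an error at most $\one_{\cB_i^n}\pi_i((t,t+1])$, whose mean is at most $C\zeta_i^{1/2}$. The iterate and this error bound depend only on the noises within distance $n$ of $i$. Apply Lemmas~\ref{lem:lln} and~\ref{lem:conc} to both, with $n$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

Lemma~\ref{lem:picard} gives existence and uniqueness, also under Hypothesis~\ref{hyp:class}. In the excitatory case $\Phi$ preserves the order, so the Picard iterates are monotone in the data. This proves (i).

The sequences $\Phi^n(\alpha)$ and $\Phi^n(0)$ are monotone and enclose every solution. Their limits are solutions by \eqref{eq:lip}, which proves (ii). They are stationary in the sense of Definition~\ref{def:stat}.

For (iii), let $\lambda$ have a saturated past. Picard iteration from the constant $\alpha$ shows that $\lambda\ge\olam^+$. The difference $\lambda-\Phi\lambda$ is bounded and vanishes on $(0,\infty)$. By \eqref{eq:lip}, for each $n$ we get $\EE|\lambda_o(t)-(\Phi^n\lambda)_o(t)|\to0$ as $t\to\infty$. Since $\Phi^n\lambda\le\Phi^n(\alpha)$, letting $n\to\infty$ concludes. The silent case is symmetric.\qed

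\section{Proofs: metastability of stable solutions}\label{S:pf1}

Hypothesis~\ref{hyp:class} is in force throughout this section.

\subsection{Toolbox}

View $\Psi$ as a function of the spike trains $z=(z_w)_{w\in S_k}$ and of the noises of the earlier generations, which are independent of $z$. Put $\omega(u)=e^{-\beta u/3}$. Constants may depend on $k$ unless stated otherwise.

\begin{lem}\label{lem:calc}
\begin{enumerate}[label=(\roman*)]
\item For deterministic $z$ and any $w,w'\in S_k$,
\[
\bE|\nabla_{w,u}\Psi|\le\kappa^{*k}(u),\qquad \bE|\nabla_{w',u'}\nabla_{w,u}\Psi|\le C\omega(u)\omega(u').
\]
\item Let $G$ be $\Psi$ or $\nabla_{w',u'}\Psi$, viewed as a function of the intensity of $w$. Let the pair $(\lambda_w,\lambda_w')$ be independent of $\pi_w$ and of the other arguments of $G$. Then
\[
\bE|G(\lambda_w)-G(\lambda_w')|\le\int_0^\infty\bE|\lambda_w-\lambda_w'|(-u)\,\sup_y\bE|\nabla_{w,u}G(y)|\,du .
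\]
\end{enumerate}
\end{lem}

\begin{proof}
The added spike changes the intensity of the parent of $w$ by at most $\kappa(\cdot+u)$. Applying \eqref{eq:lip} along the path to the root gives the first bound. The second difference is then at most $2\min(\kappa^{*k}(u),\kappa^{*k}(u'))$ in mean, and $\kappa^{*k}\le C\omega^2$.

For (ii), condition on the pair and pass through its minimum. We may thus consider deterministic intensities $y\ge y'$. Suppose first that they differ only on a bounded interval. Label each point of $\pi_w$ lying between $y'$ and $y$ by its relative height $\vartheta\in[0,1]$, and add these points in the order of their labels. By Lemma~\ref{lem:mecke}, the expected sum of the absolute increments of $G$ is
\[
\int_0^1\!\!\int_0^\infty(y-y')(-u)\,\bE\big|\nabla_{w,u}G\big(y'+\vartheta(y-y')\big)\big|\,du\,d\vartheta .
\]
The general case follows by truncation and \eqref{eq:lip}.
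\end{proof}

By this lemma, $y\mapsto\bE|\nabla_{w,u}\Psi|$ is Lipschitz in a separable weighted $L^1$ space, so the supremum in \eqref{eq:resp} is measurable. We also have
\begin{equation}\label{eq:tail}
g_w\le\min(\Lambda,\kappa^{*k}),\qquad\int_\ell^\infty\kappa^{*k}\le(2H/\beta)^ke^{-\beta\ell/2}.
\end{equation}
Hence $P_w\le Ck$, with $C$ independent of $k$.

\begin{lem}\label{lem:submult}
If $\lambda^*$ is stable, there is $k$ such that $\E\sum_{w\in S_k}P_w^r\le\frac14\min_a\nu_a$ for $r=1,2,3$.
\end{lem}

\begin{proof}
Let $w\in S_{k+l}$ have ancestor $v\in S_k$, and let $g_{w|v}$ be the response of $v$ to $w$ in the subtree of $v$. The intensities of $v$ with and without an extra spike at $w$ are independent of $\pi_v$ and of everything outside that subtree. Lemma~\ref{lem:calc}(ii) gives $g_w\le g_v*g_{w|v}$, so that $P_w\le P_vP_{w|v}$. Because of the supremum over $y$, $P_v$ does not depend on the descendants of $v$. Therefore $\Gamma_{k+l}\le\Gamma_k\Gamma_l$, and $\Gamma_k$ decays exponentially along a subsequence. Conclude with $P_w\le Ck$.
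\end{proof}

We fix such a $k$ for the rest of the section.

\begin{lem}\label{lem:block}
There is a constant $C_1$ with the following property. For $w\in S_k$, let $(\lambda_w,\lambda_w')$ be pairs of intensities, independent of each other and of the noises of generations $0,\dots,k$, with $\lambda_w'$ stationary in time. Define $g_w',P_w'$ as in \eqref{eq:resp}, with $\lambda'$ in place of $\lambda^*$. Suppose that
\[
\int_{t'-1}^{t'}\bE|\lambda_w-\lambda_w'|\le p_w\le\Lambda\qquad\text{for all }w\text{ and }t'\in[t-\ell,t].
\]
Then
\[
\int_{t-1}^t\bE|(\Phi^k\lambda)_o-(\Phi^k\lambda')_o|\le\sum_wP_w'p_w+C_1\sum_{w\ne w'}p_wp_{w'}+C(\#S_k)^2e^{-\beta\ell/3}.
\]
\end{lem}

\begin{proof}
Let $\delta_w(t)=\bE|\lambda_w-\lambda_w'|(t)$. Replace $\lambda_w'$ by $\lambda_w$, one vertex at a time, and use Lemma~\ref{lem:calc}(ii) for $\Psi$. At the step concerning $w$, some other vertices have intensity $\lambda$ instead of $\lambda'$. Switch them back by the same lemma, applied to $\nabla_{w,u}\Psi$. This bounds the integrand at time $t'$ by
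\[
\sum_w(g_w'*\delta_w)(t')+C\sum_{w\ne w'}(\omega*\delta_w)(t')\,(\omega*\delta_{w'})(t').
\]
The integral of $g'_w*\delta_w$ over $[t-1,t]$ is at most $P_w'p_w+Ce^{-\beta\ell/3}$, by \eqref{eq:tail}. Splitting the past into unit intervals gives $(\omega*\delta_w)(t')\le C(p_w+e^{-\beta\ell/3})$ for $t'\in[t-1,t]$.
\end{proof}

\subsection{A local reference process and its linearization}

For an integer $R$, let $\lambda_o^R(t)$ be the conditional expectation of $\lambda_o^*(t)$ given the first $R$ generations of the tree and the noises of generations $1,\dots,R$ during $[t-R,t)$. By martingale convergence,
\[
\eps_R:=\EE|\lambda_o^R(0)-\lambda_o^*(0)|\longrightarrow0 .
\]
Define $\lambda_v^R$ in the same way in each subtree. Let $P_w^R$ be the coefficient \eqref{eq:resp} computed with $\lambda^R$ in place of $\lambda^*$. Lemma~\ref{lem:calc} and \eqref{eq:lip} give
\begin{equation}\label{eq:approx}
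\E\sum_{w\in S_k}|P_w^R-P_w|\le C\eps_R,\qquad\EE|\lambda_o^R(0)-(\Phi^k\lambda^R)_o(0)|\le C\eps_R .
\end{equation}

For a vertex $v$ of $\mathcal G^{(N)}$, let $\ty_r(v)$ be the isomorphism class of the tree of walks of length at most $r$ ending at $v$, marked with the classes. We call it the $r$-\emph{type} of $v$. We say that $v$ is $r$-\emph{good} if these walks have distinct starting points. For fixed $r$, all but $o(N)$ vertices are $r$-good w.h.p. If $v$ is $R$-good, define $\lambda_v^R$ by the same functional as on the tree. Otherwise set $\lambda_v^R=0$.

Let $S(v)$ be the set of walks $\rho$ of length $k$ ending at $v$, and let $w_\rho$ be the starting point of $\rho$. In the tree of walks, $\rho$ has a coefficient $P_\rho^R$. It depends only on the first $k$ generations of this tree and on the types $\ty_R(w_{\rho'})$, $\rho'\ne\rho$. For $p\in[0,\Lambda]^N$ set
\[
F(p)_v=\min\Big(\Lambda,\ \sum_{\rho\in S(v)}P_\rho^Rp_{w_\rho}+C_1\sum_{\rho\ne\rho'\in S(v)}p_{w_\rho}p_{w_{\rho'}}\Big).
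\]
For $\tau>0$, let $Q_\rho=P_\rho^R+2C_1\tau\,\#S(v)$ and $(Qp)_v=\sum_{\rho\in S(v)}Q_\rho p_{w_\rho}$. Then
\begin{equation}\label{eq:FQ}
F(p)_v\le(Qp)_v\quad\text{if at most one }\rho\in S(v)\text{ has }p_{w_\rho}>\tau .
\end{equation}
By Lemma~\ref{lem:submult} and \eqref{eq:approx}, we can fix $\tau$ and $R_0$ such that, on the tree,
\begin{equation}\label{eq:Qmom}
\E\sum_{\rho\in S(o)}Q_\rho^r\le\tfrac12\min_a\nu_a\qquad(r=1,2,3,\ R\ge R_0).
\end{equation}
Finally, let $\psi_v\ge1$ be the number of walks of length at most $k+1$ starting at $v$, and put $\phi^{j}=\sum_{l<j}(Q^\top)^l\psi$.

\begin{lem}\label{lem:weights}
There is $C$ such that, for all fixed $R\ge R_0$ and $j\ge1$, w.h.p.
\[
\|\psi\|_{10}\le C,\qquad\|\phi^j\|_3\le C,\qquad\|Q^j\one\|_1\le2^{1-j}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lln} it suffices to bound expectations on the two-sided tree described there. The variable $\psi_o$ has all moments. Let $\sum'$ denote the sum over the walks $\rho$ of length $k$ \emph{starting} at $o$, and let $v_\rho$ be the endpoint of $\rho$. In a finite graph, a sum over walks can be ordered by starting points or by endpoints. Passing to the limit, \eqref{eq:Qmom} gives $\E_a\sum'Q_\rho^r\le\frac12$ for all $a$ and $r\le3$. The moments of $\sum'Q_\rho$ are bounded uniformly in $R$.

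We have $\phi_o^{j+1}=\psi_o+\sum'Q_\rho\phi^j_{v_\rho}$. A coefficient $Q_{\rho'}$ does not depend on what lies upstream of the starting point of $\rho'$. Hence $\phi^j_{v_\rho}$ depends only on the class of $v_\rho$ and on the branches attached to its outgoing edges. None of the coefficients in $\sum'$ depends on these branches. Given the rest of the tree, the $\phi^j_{v_\rho}$ are thus independent, with the law of $\phi_o^j$ given its class.

Let $M_r(j)=\max_a(\E_a(\phi_o^j)^r)^{1/r}$. Then $M_1(j+1)\le C+\frac12M_1(j)$. For $r=2,3$, expand the $r$-th power of the sum and separate the diagonal terms:
\[
M_r(j+1)\le C+\big(\tfrac12M_r(j)^r+CM_{r-1}(j)^r\big)^{1/r}\le C+2^{-1/r}M_r(j)+CM_{r-1}(j).
\]
So $M_1$, $M_2$ and $M_3$ are bounded uniformly in $j$ and $R$. The same independence gives $\E((Q^\top)^j\one)_o\le2^{-j}$, and $\|Q^j\one\|_1=\|(Q^\top)^j\one\|_1$.
\end{proof}

\subsection{The graph carries no small self-sustained perturbation}

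The next statement holds simultaneously for all vectors $p$. This is what allows the state of the network to depend on the graph in an arbitrary way.

\begin{prop}\label{prop:static}
There is $\delta_0>0$ such that, for each $\delta\in(0,\delta_0)$, one can find $\eta(\delta)\in(0,\delta)$ with the following property. For every $R\ge R_0$, w.h.p., for all $p\in[0,\Lambda]^N$ and $d\in\R_+^N$,
\[
p\le F(p)+d,\quad\|d\|_1\le\eta(\delta),\quad\|p\|_1\le\delta_0\qquad\Longrightarrow\qquad\|p\|_1\le\delta .
\]
\end{prop}

\begin{proof}
We shall choose $\delta_0$ and then, given $\delta$, a small $\eta$ and a large integer $j$. The constants $C$ do not depend on these numbers or on $R$. We work on the event of Lemma~\ref{lem:weights}, and we may assume $d\le\Lambda$.

For a set $X$, let $X^+$, resp.\ $X^{++}$, be the set of vertices reachable from $X$ in at most $k$, resp.\ $k+1$, steps. H\"older's inequality gives
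\begin{equation}\label{eq:grow}
\mu(X^{++})\le\langle\psi,\one_X\rangle\le C\mu(X)^{9/10}.
\end{equation}

\textit{Step 1 - A linear bound away from merges.}
Let $M$ be the set of vertices that have at least two in-neighbors in $\{p>\tau\}^+$. By \eqref{eq:grow},
\[
\mu(M)\le\mu_0:=C\delta_0^{9/10}.
\]
If two distinct walks of $S(v)$ start in $\{p>\tau\}$, the first vertex of their common final segment is in $M$, so $v\in M^+$. Let $Q_M$ be the matrix $Q$ with the rows in $M^+$ set to zero. By \eqref{eq:FQ}, $p\le\Lambda\one_{M^+}+Q_Mp+d$. Iterating $j$ times gives $p\le y^M+d'$, where
\[
y^M=\Lambda\sum_{l<j}Q_M^l\one_{M^+},\qquad d'=\sum_{l<j}Q^ld+\Lambda Q^j\one .
\]
Lemma~\ref{lem:weights}, H\"older's inequality and \eqref{eq:grow} yield
\begin{align*}
\|d'\|_1&\le\langle\phi^j,d\rangle+\Lambda2^{1-j}\le\eta_1:=C(\eta^{2/3}+2^{-j}),\\
\langle\psi,y^M\rangle&\le\Lambda\langle\phi^j,\one_{M^+}\rangle\le C\mu(M^+)^{2/3}\le C\mu(M)^{3/5}.
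\end{align*}
Consequently the set $B(M):=M^+\cup\{y^M>\tau/2\}^+$ satisfies
\begin{equation}\label{eq:B}
\mu(B(M))\le C\mu(M)^{3/5}.
\end{equation}
It will be essential that $3/5>1/2$.

\textit{Step 2 - A counterexample produces a self-sustained set.}
Suppose that $\|p\|_1>\delta$, and take $\eta_1\le\delta/2$. Then $\|y^M\|_1\ge\delta/2$, so
\[
\mu(M)\ge\mu_1:=(\delta/2C)^{5/3}.
\]
Let $E=\{d'>\tau/2\}$. Since $\{p>\tau\}\subset\{y^M>\tau/2\}\cup E$, every vertex of $M\setminus E^{++}$ has two in-neighbors in $B(M)$.

Fix a finite set $\mathcal T$ of $(R+1)$-types, each of positive probability on the tree, such that w.h.p.\ at most $\eta N$ vertices have a type outside $\mathcal T$. Let $M'$ be the set of vertices of $M\setminus E^{++}$ with type in $\mathcal T$. We have found sets $M'\subset M$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\mu_1\le\mu(M)\le\mu_0$ and $\mu(M\setminus M')\le\eta_2:=\eta+C\eta_1^{9/10}$;
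\item the bound \eqref{eq:B} holds;
\item every $v\in M'$ has its type in $\mathcal T$ and two in-neighbors in $B(M)$.
\end{enumerate}
The set $B(M)$ is defined from $M$ and the graph alone. It remains to show that w.h.p.\ no pair $M'\subset M$ satisfies (a)--(c).

\textit{Step 3 - Conditioning on the types.}
Condition on $(\ty_{R+1}(v))_v$. This determines the sets $V_\sigma=\{w:\ty_R(w)=\sigma\}$, their sizes $N_\sigma$, and the number $n_{v\sigma}$ of in-neighbors of each $v$ in each $V_\sigma$.

Conversely, any graph with these numbers $n_{v\sigma}$ has the prescribed types, by induction on the depth. All these graphs have the same probability given the classes. So, conditionally, each $v$ chooses a uniform subset of size $n_{v\sigma}$ of each $V_\sigma$, and all the choices are independent.

Let $\Sigma$ be the finite set of $R$-types of the children of the root in the trees of $\mathcal T$. For $b=(b_\sigma)_{\sigma\in\Sigma}$ put $|b|=\sum b_\sigma$ and
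\[
\varpi_v(b)=\sum_{\sigma,\sigma'\in\Sigma}n_{v\sigma}(n_{v\sigma'}-\one_{\sigma=\sigma'})\frac{b_\sigma b_{\sigma'}}{N_\sigma N_{\sigma'}} .
\]
Suppose that $v$ has type in $\mathcal T$, and that a fixed set has $b_\sigma$ elements in each $V_\sigma$. Then $\varpi_v(b)$ bounds the probability that $v$ has two in-neighbors in this set.

On the tree, given $a_o$, the $n_{o\sigma}$ are independent Poisson variables with means at most $\bar K\,\mathbb P(\ty_R(o)=\sigma)$. Lemma~\ref{lem:lln}, applied to each of the finitely many pairs $\sigma,\sigma'$, shows that w.h.p.\ the types satisfy
\begin{equation}\label{eq:pairs}
\sum_v\varpi_v(b)\le2\bar K^2|b|^2/N\qquad\text{for all }b .
\end{equation}

\textit{Step 4 - Union bound.}
Fix $M'\subset M$. We claim that $B(M)$ is determined by the types and by the incoming edges of the vertices outside $M$. This is true of $M^+$, since a walk can be cut at its last visit to $M$. If $v\notin M^+$, no walk of $S(v)$ meets $M$, so the row $v$ of $Q$ is determined as well. Hence so is $y^M$. Finally, a walk of length at most $k$ that meets $M$ ends in $M^+$. This proves the claim.

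Reveal these edges. The choices of the vertices of $M'$ are still independent. Given the types, the probability of (b) and (c) is therefore at most $\sum_b\prod_{v\in M'}\varpi_v(b)$, where the sum runs over the integer vectors with $|b|\le C\mu(M)^{3/5}N$.

Take $\eta_2\le\min(\mu_1,1)/2$ and put $m=\#M'$. By (a), we have $\mu_1N/2\le m\le\mu_0N$ and $\mu(M)\le2m/N$. For given $m$ and $b$, \eqref{eq:pairs} gives
\[
\sum_{\#M'=m}\ \prod_{v\in M'}\varpi_v(b)\le\frac1{m!}\Big(\frac{2\bar K^2|b|^2}N\Big)^m\le\big(C(m/N)^{1/5}\big)^m\le2^{-m},
\]
provided $\delta_0$ is so small that $C\mu_0^{1/5}\le\frac12$. This fixes $\delta_0$.

There are at most $e^{N\mathsf H(\eta_2)}$ choices for $M\setminus M'$, where $\mathsf H$ is the binary entropy, and at most $(N+1)^{\#\Sigma+1}$ choices for $(m,b)$. The total probability is at most
\[
(N+1)^{\#\Sigma+1}\,e^{N\mathsf H(\eta_2)}\,2^{-\mu_1N/2}.
\]
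It tends to $0$ if $\eta$ is small and $j$ is large. These choices depend on $\delta$ but not on $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

Let $\bE_s$ and $\bP_s$ denote conditioning on the noise up to time $s$. We show that proximity to $\lambda^R$, as predicted at time $s$, is reproduced at time $s+T$ with an exponentially small probability of failure. The integers $R\ge R_0$, $T$ and $n$ are chosen in Step 2.

\textit{Step 1 - An inequality for the conditional error.}
Fix $s\ge0$ and condition on the noise up to time $s$. Set
\[
\Pi_j(s)=\int_{(-\infty,s]}e^{-\beta(s-u)}\pi_j(du),
\]
and suppose that $\|\Pi(s)\|_1\le\Lambda/\beta+1$.

Let $\widehat\lambda$ be equal to the $n$-th Picard iterate after time $s$, with horizon $T'=3T$, and to $0$ up to time $s$. Replace the noise before $s$ by an independent copy. In this step, $\Phi$ and $\lambda^R$ are computed from this new noise, which is a Poisson noise under $\bP_s$. The replacement does not change $\lambda^R(t)$ for $t>s+R$. Define
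\[
p_v(t)=\int_{t-1}^t\bE_s|\widehat\lambda_v-\lambda_v^R|\ \in[0,\Lambda].
\]
This is a continuous function of $t$.

We claim that for each $\ell\ge1$ there is a vector $d^\ell\ge0$, not depending on $t$, such that for $t\in[s+R+1,s+3T]$ and $r\in[0,\Lambda]^N$,
\begin{equation}\label{eq:dyn}
p(\cdot)\le r\text{ on }[t-\ell,t]\quad\Longrightarrow\quad p(t)\le F(r)+d^\ell,
\end{equation}
and such that w.h.p.
\begin{equation}\label{eq:err}
\|d^\ell\|_1\le C\big(\eps_R+e^{-\beta R/4}+e^{-\beta\ell/3}+\|\zeta\|_1^{1/2}\big)+o(1).
\end{equation}
Here $C$ is independent of $R,T,n,\ell$ and $s$, and the term $o(1)$ depends only on the graph and on $R,n$.

If $v$ is not $(k+n+R)$-good, take $d_v^\ell=\Lambda$. Otherwise write
\[
\widehat\lambda-\lambda^R=(\widehat\lambda-\Phi^k\widehat\lambda)+(\Phi^k\widehat\lambda-\Phi^k\lambda^R)+(\Phi^k\lambda^R-\lambda^R).
\]
The pairs $(\widehat\lambda_{w_\rho},\lambda^R_{w_\rho})$, $\rho\in S(v)$, depend on disjoint sets of noises, which lie strictly upstream of the $w_\rho$. So Lemma~\ref{lem:block} applies to the middle term, and gives $F(r)_v$ plus an error $C(\#S(v))^2e^{-\beta\ell/3}$. The mean of the last term does not depend on time. Its average over $v$ is at most $C\eps_R+o(1)$, by \eqref{eq:approx} and Lemma~\ref{lem:lln}.

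For the first term, Lemma~\ref{lem:picard} gives, for all $t\le s+3T$,
\[
\bE_s|\widehat\lambda_i(t)-(\Phi\widehat\lambda)_i(t)|\le\Lambda\zeta_i+e^{-\beta(t-s)/2}\Big(\Lambda+H\sum_{j\to i}\Pi_j(s)\Big).
\]
Telescope, and use \eqref{eq:lip} and $\min(\Lambda,x)\le\sqrt{\Lambda x}$. For $t\in[s+R,s+3T]$, the mean of the first term at $v$ is then at most
\[
C\sum\big(\zeta_j^{1/2}+e^{-\beta R/4}(1+\Pi_j(s))^{1/2}\big),
\]
where the sum runs over the walks of length at most $k$ ending at $v$, and $j$ is their starting point. By the Cauchy--Schwarz inequality, its average over $v$ is at most $C\|\psi\|_2(\|\zeta\|_1^{1/2}+e^{-\beta R/4})$. This proves \eqref{eq:dyn} and \eqref{eq:err}.

\textit{Step 2 - Choice of the constants.}
Let $\eta_0=\eta(\delta_0/2)$, and choose an integer $\ell_0$ with $Ce^{-\beta\ell_0/3}\le\eta_0/4$, where $C$ is the constant of \eqref{eq:err}. Next take
\[
\delta=\min\Big(\frac\eps4,\frac{\eta_0}{16(\ell_0+1)}\Big),\qquad\eta=\eta(\delta),\qquad j_1=\lceil\delta_0/\eta\rceil,
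\]
and an integer $\ell\ge\ell_0$ with $Ce^{-\beta\ell/3}\le\eta/4$. Note that $\eta<\eta_0$. Choose $R\ge R_0$ so large that
\[
C(\eps_R+e^{-\beta R/4})\le\eta/8,\qquad\eps_R+\sup_{t\ge R}\EE|\lambda_o(t)-\lambda_o^*(t)|\le\delta/2 .
\]
Set $T=R+1+(j_1+1)\ell$. Finally, take $n$ so large that, by \eqref{eq:zeta}, the terms involving $\zeta$ are as small as is required below. In particular, $\|d^{\ell_0}\|_1\le\eta_0/2$ and $\|d^\ell\|_1\le\eta/2$ for large $N$.

Call the time $s$ \emph{calm} if $\|\Pi(s)\|_1\le\Lambda/\beta+1$ and
\[
\Xi_s:=\frac1N\sum_v\int_{s+R}^{s+R+\ell_0+1}\bE_s|\lambda_v(t)-\lambda_v^R(t)|\,dt\le\frac{\eta_0}4 .
\]

\textit{Step 3 - After a calm time, the error stays small and then decays.}
Let $s$ be calm. Put $s_1=s+R+1$ and $r(t)=\sup_{s_1\le u\le t}p(u)$. Then
\[
\|r(s_1+\ell_0)\|_1\le\Xi_s+\Lambda(\ell_0+1)\|\zeta\|_1\le\eta_0/2 .
\]
For $t\in[s_1+\ell_0,s+3T]$, \eqref{eq:dyn} gives
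\[
r(t)\le F(r(t))+d^{\ell_0}+r(s_1+\ell_0).
\]
By Proposition~\ref{prop:static}, $\|r(t)\|_1$ never belongs to $(\delta_0/2,\delta_0]$. It is continuous and starts below $\delta_0/2$, so $\|r(s+3T)\|_1\le\delta_0/2$.

Now let $r^j=\sup\{p(u):s_1+j\ell\le u\le s+3T\}$. This sequence is nonincreasing, and $r^{j+1}\le F(r^j)+d^\ell$ by \eqref{eq:dyn}. Since $\|r^0\|_1\le\delta_0/2$, some $j\le j_1$ satisfies $\|r^j-r^{j+1}\|_1\le\eta/2$. For this $j$,
\[
r^j\le F(r^j)+d^\ell+(r^j-r^{j+1}),
\]
and Proposition~\ref{prop:static} gives $\|r^j\|_1\le\delta$. Hence
\begin{equation}\label{eq:decay}
\|p(t)\|_1\le\delta\qquad\text{for }t\in[s+T,s+3T].
\end{equation}

\textit{Step 4 - Renewal.}
Let $s$ be calm. We have $\Xi_{s+T}\le\frac1N\sum_vY_v$, where
\[
Y_v=\int_{s+T+R}^{s+T+R+\ell_0+1}\bE_{s+T}\big[|\widehat\lambda_v(t)-\lambda_v^R(t)|+\Lambda\one_{\cB_v^n}\big]dt .
\]
Given the past at time $s$, $Y_v$ is a bounded function of the noises within distance $\max(n,R)$ of $v$. By \eqref{eq:decay},
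\[
\frac1N\sum_v\bE_sY_v\le(\ell_0+1)(\delta+\Lambda\|\zeta\|_1)\le\eta_0/8 .
\]
Lemma~\ref{lem:conc} shows that $\Xi_{s+T}\le\eta_0/4$, except with $\bP_s$-probability $e^{-\gamma_1N}$ for some $\gamma_1>0$.

Let $Z^R$ and $\widehat Z$ be the trains of $\lambda^R$ and $\widehat\lambda$. For an integer $t\in[s+T,s+2T)$, the number of spikes in $(t,t+1]$ by which $Z_v$ and $Z_v^R$ differ is at most
\[
|\widehat Z_v-Z_v^R|((t,t+1])+\one_{\cB_v^n}\pi_v((t,t+1]).
\]
This variable is local, and its conditional mean is at most $p_v(t+1)+C\zeta_v^{1/2}$. By \eqref{eq:decay} and Lemma~\ref{lem:conc}, its average over $v$ is at most $\eps/2$, except with exponentially small probability.

\textit{Step 5 - Conclusion.}
Bound $\Xi_0$ by an average of local variables as in Step 4, now using the Picard iterate from time $0$. By Lemma~\ref{lem:lln} and the choice of $R$ and $n$, the unconditional mean of this average is w.h.p.\ at most $\eta_0/8$. So $\Xi_0\le\eta_0/4$, except with exponentially small probability.

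For each fixed $s$, the bound on $\|\Pi(s)\|_1$ fails with exponentially small probability, by Chernoff's inequality. For each fixed $t$, Lemmas~\ref{lem:lln} and~\ref{lem:conc} put the activity of $Z^R$ in class $a$ within $\eps_R+\eps/4\le\eps/2$ of $\EE[\lambda_o^*(0)\one_{a_o=a}]$, again with an exponentially small probability of failure.

The conditions imposed on the graph do not depend on $s$ or $t$. Induction over $s=0,T,2T,\dots$ and a union bound up to time $e^{\gamma N}$, with $\gamma$ small, finish the proof.\qed

\section{Proofs: excitatory networks}\label{S:pf2}

\subsection{Proof of Theorem~\ref{thm:generic}}

Fix a sign, and take $\lambda^*=\olam^\pm$. For $w\in S_k$, let $\Delta_w\in[0,\alpha]$ be the difference between the values of $\Psi$ when $w$ fires at rate $\alpha$ and when $w$ is silent. Set
\[
\chi_k=\E\sum_{w\in S_k}\bE\Delta_w .
\]

\textit{Step 1 - The series $\sum\chi_k$ converges for almost every $c$.}
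For a vertex $v$, let $\Delta^{(v)}\ge0$ be the increase of $\olam_o^\pm(0)$ caused by attaching a new pacemaker child to $v$. The variable $\Delta_w$ depends neither on the class of $w$ nor on its descendants. Lemma~\ref{lem:mecke}, applied to the children of each $v\in S_{k-1}$, gives
\[
\chi_k=c\,\E\sum_{v\in S_{k-1}}D(x_v)\,\bE\Delta^{(v)} .
\]
Let $V$ be the union of generations $0,\dots,k_0-1$. The tree of parameter $c+\eps$ contains the tree of parameter $c$, together with a Poisson number of additional pacemaker children of each $v\in V$, with mean $\eps qD(x_v)$. Adding vertices can only increase $\olam_o^\pm$. Keeping only the event that exactly one such child is added, we get
\[
m_q^\pm(c+\eps,\alpha)-m_q^\pm(c,\alpha)\ge\eps q\,\E\Big[e^{-\eps q\sum_{v\in V}D(x_v)}\sum_{v\in V}D(x_v)\,\bE\Delta^{(v)}\Big].
\]
Let $\eps\to0$ and then $k_0\to\infty$. Wherever the derivative exists,
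\[
\frac qc\sum_{k\ge1}\chi_k\le\partial_cm_q^\pm(c,\alpha).
\]
A monotone function has a finite derivative almost everywhere. So for almost every $c$ the series converges, and then
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}k\chi_k=0 .
\end{equation}

\textit{Step 2 - The response to a pacemaker controls all responses.}
Let $\overline Z_w$ be the train of $w$ at rate $\alpha$. It contains the train of any intensity $y$. By monotonicity,
\[
0\le\nabla_{w,u}\Psi(y)\le\Psi(\overline Z_w+\delta_{-u})-\Psi(\emptyset),
\]
where $\emptyset$ is the empty train. With $n_\ell=\overline Z_w([-\ell,0))$, Lemma~\ref{lem:mecke} gives
\[
\int_0^\ell g_w(u)du\le\frac1\alpha\bE[n_\ell\Delta_w]\le2\ell\,\bE\Delta_w+\bE\big[n_\ell\one_{n_\ell>2\alpha\ell}\big].
\]
The last term is at most $Ce^{-\ell/C}$, with $C$ independent of $k$ and $\ell$. Using \eqref{eq:tail} for $u>\ell$, we obtain
\[
\E\sum_{w\in S_k}P_w\le2\ell\chi_k+\bar K^k\big(Ce^{-\ell/C}+(2H/\beta)^ke^{-\beta\ell/2}\big).
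\]
Take $\ell=C'k$ with $C'$ large, so that the second term tends to $0$. By \eqref{eq:liminf}, the right-hand side tends to $0$ along a subsequence. There are finitely many classes, each of positive probability, so $\liminf\Gamma_k=0$.\qed

\subsection{Proof of Proposition~\ref{prop:pace}}

Put $u_*=\inf u_0$ and $\lambda_0=(\alpha-\alpha')f(u_*)>0$. Fix $\alpha''\in(\alpha',\alpha)$. Choose $t_0\ge0$ and $\ell,h_0>0$ with $h\ge h_0$ on $(t_0,t_0+2\ell)$. Choose also $n_0$ with $\alpha f(u_*+n_0h_0)\ge\alpha''$.

\textit{Step 1 - A neuron with many inputs dominates a pacemaker.}
Suppose that the inputs of a neuron $i$ contain a Poisson process $Y$ of rate $n\lambda_0$, independent of $\pi_i$. Call $l\in\mathbb Z$ successful if $Y$ has at least $n_0$ points in $(l\ell,(l+1)\ell]$. In that case $\lambda_i\ge\alpha''$ on
\[
I_l=(t_0+(l+1)\ell,\ t_0+(l+2)\ell].
\]
Let $X$ consist of the points of $\pi_i$ of height at most $\alpha''$ in the successful intervals $I_l$. These points are spikes of $i$.

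The restrictions of $X$ to the $I_l$ are independent. Each is a Poisson process of rate $\alpha''$ with probability $1-\eps_n$, and is empty otherwise, where $\eps_n\to0$ as $n\to\infty$. Fix $n$ such that
\[
(1-\eps_n)(1-e^{-\alpha''\ell})\ge1-e^{-\alpha'\ell}.
\]
By the monotone likelihood ratio property, the ratio of the tails of the Poisson laws of means $\alpha''\ell$ and $\alpha'\ell$ is nondecreasing. Hence $X(I_l)$ stochastically dominates a Poisson variable of mean $\alpha'\ell$. Given their number, the points of $X$ in $I_l$ are uniform. With auxiliary randomness we can therefore extract from $X$ a Poisson process of rate $\alpha'$ on $\R$.

\textit{Step 2 - Choice of the pacemakers.}
Given the positions, the graph of parameter $c$ can be built so as to contain two independent graphs $\mathcal G_1$ and $\mathcal G_2$, of parameters $c'$ and $c-c'$. Declare each neuron a \emph{feeder} independently with probability $1/2$. Call $i$ \emph{eligible} if it is not a feeder and has, in $\mathcal G_2$, at least $n$ in-neighbors that are feeders with no other out-neighbor.

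Since $D>0$, Lemma~\ref{lem:lln} shows that the proportion of eligible neurons in each cell tends to a positive limit. Let $q$ be half of the smallest of these limits.

In a cell containing $N'$ neurons, draw a binomial number with parameters $N'$ and $q$. Choose that many pacemakers uniformly among the eligible neurons of the cell. This is possible w.h.p.; otherwise choose them uniformly in the whole cell. By symmetry within the cells, given the positions and $\mathcal G_1$, the pacemaker marks are i.i.d.\ with parameter $q$. So $\mathcal G_1$ with these marks is the graph of $\cN_q(c',\alpha')$.

\textit{Step 3 - Coupling of the noises.}
For a neuron $j$ which is not a pacemaker, let $Y_j$ be the points of $\pi_j$ of height at most $\lambda_0$. Let $\pi_j'$ be the points of height in $(\lambda_0,\lambda_0+\alpha']$, shifted down by $\lambda_0$. In $\cN_0(c,\alpha)$, the points of $Y_j$ are always spikes after time $0$, and also before time $0$ if the past is saturated.

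For a pacemaker $i$, apply Step 1 to the union of the $Y_j$ over $n$ of its private feeders. Give the extracted points independent uniform heights in $[0,\alpha']$, and call the result $\pi_i'$. Distinct pacemakers use distinct feeders, and no feeder is a pacemaker. The $\pi_j'$ are therefore independent Poisson measures, and we drive $\cN_q(c',\alpha')$ with them.

The spikes of a pacemaker are spikes of the same neuron in $\cN_0(c,\alpha)$. This holds at all times in case (i), and after any fixed integer $t_1\ge t_0+\ell$ in case (ii). For the other neurons, we have
\[
\alpha f(u)\ge\lambda_0+\alpha'f(u')\qquad\text{whenever }u\ge u'\ge u_* .
\]
The inclusion of the trains thus propagates, by induction over the finitely many points of the noise in any bounded time interval.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{S:pfmain}

\textit{Step 1 - Reduction to the block case.}
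Let $\theta_1=\sqrt\theta$. Take a finite partition in which $J$ is a union of cells, and discard the cells of measure zero. By Hypothesis~\ref{hyp:main}, if the partition is fine enough, there are block functions $W_-\le W\le W_+$ and $u_-\le u_0\le u_+$ such that
\[
W_+\le\theta_1W_-,\qquad f(u_++x)\le\theta_1f(u_-+x)\quad\text{for all }x\ge0 .
\]
Here we used that $f$ is Lipschitz and bounded below on $[\inf u_0,\infty)$.

The network lies between the block networks built from $(W_-,u_-)$ and $(W_+,u_+)$. By monotonicity on the tree, the order parameters of the first at $(c/\theta_1,\alpha/\theta_1)$ are at least $m^\pm(c/\theta,\alpha/\theta;J)$. Those of the second at $(\theta_1c,\theta_1\alpha)$ are at most $m^\pm(\theta c,\theta\alpha;J)$. It thus suffices to prove \eqref{eq:main} in the block case, with $J$ a union of cells.

\textit{Step 2 - Upper bound on $A^+_N$ and lower bound on $A^-_N$.}
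For $t\ge T$ we have $Z^+\subset Z^{+,t-T}$ and $Z^-\supset Z^{-,t-T}$. The activity of $Z^{\pm,t-T}$ at time $t$ has the law of $A_N^\pm(T;J)$. For large $T$, Lemma~\ref{lem:finite} and Proposition~\ref{prop:exist}(iii) put it within $\eps$ of $m^\pm(c,\alpha;J)$, except with exponentially small probability. A union bound over $t$ concludes.

\textit{Step 3 - Lower bound on $A_N^+$.}
Fix $c_2\in(c/\theta,c)$. By Proposition~\ref{prop:pace}, the network dominates $\cN_q(c_2,\alpha/\theta)$ for some $q>0$. By Theorem~\ref{thm:generic}, there is $c'\in(c/\theta,c_2)$ such that the maximal solution of $\cN_q(c',\alpha/\theta)$ is stable. The original network also dominates $\cN_q(c',\alpha/\theta)$.

Theorem~\ref{thm:stable} applies to the latter, by Proposition~\ref{prop:exist}(iii). From a bounded time up to time $e^{\gamma N}$, it gives
\[
A_N^+(t;J)\ge m_q^+(c',\alpha/\theta;J)-\eps\ge m^+(c/\theta,\alpha/\theta;J)-\eps .
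\]

\textit{Step 4 - Upper bound on $A_N^-$.}
Fix $\theta_2\in(1,\theta)$. Let $q$ be given by Proposition~\ref{prop:pace} for the pairs $(\theta_2c,\theta_2\alpha)$ and $(\theta c,\theta\alpha)$. In part (ii) of that proposition, let $N\to\infty$ using Lemma~\ref{lem:finite}, and then let $t\to\infty$. This gives
\[
m_q^-(\theta_2c,\theta_2\alpha;J)\le m^-(\theta c,\theta\alpha;J).
\]
Choose $c'\in(c,\theta_2c)$ such that the minimal solution of $\cN_q(c',\theta_2\alpha)$ is stable. This network dominates $\cN_0(c,\alpha)$. From a bounded time up to time $e^{\gamma N}$, Theorem~\ref{thm:stable} gives
\[
A_N^-(t;J)\le m_q^-(c',\theta_2\alpha;J)+\eps\le m^-(\theta c,\theta\alpha;J)+\eps .
\]
This completes the proof of \eqref{eq:main}.

Finally, the increments of $m^\pm(\cdot\,;J)$ along a ray are bounded by those of $m^\pm(\cdot\,;I)$. At a regular point, it remains to take $\theta$ close to $1$.\qed

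\subsection{Proof of Corollaries~\ref{cor:dich} and~\ref{cor:trains}}

Restarting at time $1$ shows that $\bE A_N^+(t;I)$ is nonincreasing in $t$ and that $\bE A_N^-(t;I)$ is nondecreasing. The activities have bounded second moments, so Theorem~\ref{thm:main} also controls their means. Applying it at a fixed large time, or at time $\lfloor e^{\gamma N}\rfloor$, proves Corollary~\ref{cor:dich}.

The trains $Z^\pm$ and $Z^{\pm,t-T}$ are ordered. The number of spikes by which they differ in $(t,t+1]$ is therefore $N$ times the difference of their activities. By Theorem~\ref{thm:main}, with $T$ a large integer, and a union bound with a smaller $\gamma$, both activities stay within $\eps/2$ of $m^\pm$. This proves Corollary~\ref{cor:trains}.\qed

\appendix

\section{Useful results}

The first lemma is Mecke's formula \cite[Theorem 4.1]{LP}.

\begin{lem}\label{lem:mecke}
If $\pi$ is a Poisson process with $\sigma$-finite intensity $m$ and $G\ge0$ is measurable, then
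\[
\bE\sum_{x\in\pi}G(x,\pi)=\int\bE\,G(x,\pi+\delta_x)\,m(dx).
\]
\end{lem}

The second is the local convergence of inhomogeneous random graphs with finitely many classes; see \cite[Chapters 3 and 9]{vdH}. In the \emph{two-sided tree}, the class of the root has law $(\nu_a)$. Each vertex of class $a$ has independent Poisson numbers of new in-neighbors and out-neighbors of class $a'$, with respective means $K_{aa'}\nu_{a'}$ and $K_{a'a}\nu_{a'}$.

\begin{lem}\label{lem:lln}
Under Hypothesis~\ref{hyp:class}, let $\varphi(v)$ be a function of the ball of fixed radius around $v$, with its classes and orientations, bounded by a polynomial in the size of the ball. Then $\frac1N\sum_v\varphi(v)$ converges in probability to the expectation of $\varphi(o)$ on the two-sided tree.
\end{lem}

The extension from bounded to polynomially bounded $\varphi$ holds because the size of a ball of fixed radius has moments of all orders bounded in $N$.

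\begin{lem}\label{lem:conc}
Assume Hypothesis~\ref{hyp:class}, and fix $r$, $C$ and $\eps>0$. There is $\gamma>0$ such that w.h.p.\ the graph has the following property. Let $X_1,\dots,X_N$ be independent random elements, and let $Y_v$ be a function of the $X_j$ with $j$ within distance $r$ of $v$. Suppose that $0\le Y_v\le C(1+\xi_v)$, where $\xi_v\ge0$ is a function of $X_v$ with $\bE e^{\xi_v}\le C$. Then
\[
\bP\Big(\Big|\frac1N\sum_v(Y_v-\bE Y_v)\Big|>\eps\Big)\le e^{-\gamma N}.
\]
\end{lem}

\begin{proof}
We have $\bE e^{(\xi_v-b)_+}\le1+Ce^{-b}$. For large $b$, Chernoff's inequality makes $\frac1N\sum(\xi_v-b)_+$ and its mean arbitrarily small, except with exponentially small probability. So we may assume that the $Y_v$ are bounded.

By Lemma~\ref{lem:lln}, for large $b'$, w.h.p.\ all but an arbitrarily small fraction of the vertices have at most $b'$ vertices in their ball of radius $2r$. Discard the others. Color the remaining vertices with $b'$ colors, so that two vertices of the same color are at distance greater than $2r$. The $Y_v$ of a given color are independent, and Hoeffding's inequality applies to each color.
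\end{proof}

\end{document}
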